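\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Df}{\mathfrak D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\ve}{\varepsilon}
\newcommand{\tP}{\tilde P}

\title{Global strong solutions with large oscillations and vacuum for the non-isentropic Navier--Stokes equations without heat-conductivity}
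\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a viscous ideal gas that does not conduct heat, nothing smooths the pressure, while viscous heating feeds it with the square of a singular integral of itself. We prove that in three dimensions this feedback cannot create a singularity on its own, provided $b=2\mu(\gamma-1)/(2\mu+\lambda)$ is below an absolute constant. Two results follow. Strong solutions of small energy exist for all time, with vacuum and arbitrarily large oscillations of the pressure allowed. For data of any size, a strong solution continues as long as the density is bounded and the velocity satisfies Serrin's condition, with no assumption on the temperature or the pressure. The main tool is a two-point maximum principle for a H\"older seminorm of $\sqrt{1+P}$. It holds because the small-scale part of the heating is, to leading order, the material derivative of a logarithmic Laplacian of the pressure.

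\medskip
AMS: 35Q35, 35B65, 35B50, 76N10
\end{abstract}

\section{Introduction}

We study a viscous ideal polytropic gas in $\R^3$ whose heat-conductivity is zero. Its density $\rho$, velocity $u$ and pressure $P=R\rho\theta$, where $\theta$ is the temperature, satisfy
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)-\mu\Delta u-(\mu+\lambda)\nabla\dv u+\nabla P=0,\\
P_t+u\cdot\nabla P+\gamma P\dv u=(\gamma-1)Q.
\end{cases}
\end{equation}
Here $\gamma=1+R/c_v>1$ is the adiabatic exponent, and
\[
Q=2\mu|\Df(u)|^2+\lambda(\dv u)^2,\qquad \Df(u)=\tfrac12\big(\nabla u+(\nabla u)^{\rm tr}\big),
\]
is the viscous heating. The viscosities are constants with $\mu>0$ and $2\mu+3\lambda\ge0$, so that $Q\ge0$. For given constants $\tilde\rho,\tP\ge0$ we prescribe
\begin{equation}\label{ic}
(\rho,u,P)|_{t=0}=(\rho_0,u_0,P_0),\qquad (\rho,u,P)\to(\tilde\rho,0,\tP)\quad\text{as }|x|\to\infty .
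\end{equation}

The global theory of smooth compressible flows starts with Matsumura and Nishida \cite{MN}, who treated small perturbations of a constant state. Hoff \cite{H1,H2} constructed weak solutions of small energy. For isentropic flows, Huang, Li and Xin \cite{HLX} showed that small energy gives global classical solutions even with large oscillations and vacuum. The heat-conducting analogues are due to Huang and Li \cite{HL2} and to Wen and Zhu \cite{WZ}; see \cite{XZ} for recent scaling-invariant versions. Much less is known for \eqref{ns}. Local strong solutions were constructed by Cho and Kim \cite{CK}. Global solutions exist in one dimension \cite{Li}, and in three dimensions for data close to a non-vacuum constant state in $H^3$ or $H^2$ \cite{DM,TW}. The latter results require small oscillations.

On the side of singularities, Xin \cite{X} proved that smooth solutions with compactly supported density cannot be global when there is no heat conduction; see also \cite{XY,LWX}. Imploding solutions were constructed in \cite{MRRS} for isentropic flows, and recently in \cite{GH} for heat-conducting flows. Nash \cite{Na} had suggested that solutions stay regular while the density and the temperature remain finite. For positive heat-conductivity this was established in \cite{SWZ,HL1,FWZ}. In that case, as for isentropic flows \cite{HLXs}, it is also enough to have bounded density and Serrin's condition on the velocity \cite{HL1}.

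Huang and Xin \cite{HX} proved Nash's statement for \eqref{ns}, with $\gamma=2$ and $\mu>4\lambda$. Two-dimensional versions are in \cite{Z,FJ}. These criteria do not produce a bound on the pressure: such a bound, or a substitute for it, is part of the hypothesis. Huang and Xin also point out that, unlike in the isentropic case, the global existence of strong solutions with nonnegative density is open.

The obstruction is the term $Q$. Where the pressure varies on a short scale, it sets up a strain. The strain heats the gas and raises the pressure further. This loop involves no inertia, and it is as fast on small scales as on large ones, so small energy does not weaken it. We show that it cannot lead to blowup when the dimensionless number
\begin{equation}\label{b}
b\triangleq\frac{2\mu(\gamma-1)}{2\mu+\lambda}
\end{equation}
is below an absolute constant.

\medskip
\emph{Notations.} We write $\int f=\int_{\R^3}f\dd x$, $\|f\|_q=\|f\|_{L^q(\R^3)}$ and $\dot f=f_t+u\cdot\nabla f$. Matrices carry the Euclidean norm. We set
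\begin{gather*}
D^{k,q}=\{f\in L^1_{\rm loc}:\nabla^kf\in L^q\},\qquad D^1_0=L^6\cap D^{1,2},\\
[f]_\alpha=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\alpha},\qquad \|f\|_{C^\alpha}=\|f\|_\infty+[f]_\alpha .
\end{gather*}

\begin{definition}
A strong solution on $[0,T]$ is a triple $(\rho,u,P)$ with $\rho,P\ge0$ that solves \eqref{ns}--\eqref{ic} almost everywhere and satisfies
\begin{gather*}
(\rho-\tilde\rho,P-\tP)\in C([0,T];H^1\cap W^{1,6}),\qquad
u\in C([0,T];D^1_0\cap D^{2,2})\cap L^2(0,T;D^{2,6}),\\
u_t\in L^2(0,T;D_0^1),\qquad \sqrt\rho\,u_t\in L^\infty(0,T;L^2).
\end{gather*}
\end{definition}

Throughout, the initial data satisfy
\begin{equation}\label{data}
\begin{gathered}
\rho_0,P_0\ge0,\qquad (\rho_0-\tilde\rho,P_0-\tP)\in H^1\cap W^{1,6},\qquad u_0\in D_0^1\cap D^{2,2},\\
-\mu\Delta u_0-(\mu+\lambda)\nabla\dv u_0+\nabla P_0=\sqrt{\rho_0}\,g_0\quad\text{for some }g_0\in L^2 .
\end{gathered}
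\end{equation}
Their energy is
\[
E_0\triangleq\int\Big(\frac12\rho_0|u_0|^2+H(P_0)\Big),\qquad
H(P)\triangleq\frac{P-\gamma\tP^{1-1/\gamma}P^{1/\gamma}}{\gamma-1}+\tP\ge0 .
\]
For $\tP=0$, the function $H$ is the internal energy $P/(\gamma-1)$.

Our first result is the global existence theorem.

\begin{theorem}\label{T1}
There is an absolute constant $b_0>0$ with the following property. Let $b\le b_0$, $\tilde\rho,\tP\ge0$ and $M\ge1$. There are $\ve_0>0$ and $C$, depending only on $\mu,\lambda,\gamma,\tP,M$, such that if the data satisfy \eqref{data} and
\begin{equation}\label{small}
\rho_0\le M,\qquad \rho_0^\gamma\le MP_0,\qquad \|\nabla u_0\|_2+\|P_0-\tP\|_2\le M,\qquad E_0\le\ve_0,
\end{equation}
then \eqref{ns}--\eqref{ic} has a unique strong solution on $[0,T]$ for every $T>0$. For all $t>0$ it satisfies
\begin{equation}\label{bounds}
\|\rho(t)\|_\infty\le C,\qquad \|\nabla u(t)\|_2^2+\|P(t)-\tP\|_2^2\le CE_0(1+t^{-1}).
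\end{equation}
\end{theorem}

The second result concerns data of any size.

\begin{theorem}\label{T2}
Let $b\le b_0$ and assume \eqref{data}. If the maximal existence time $T^*$ of the strong solution is finite, then
\begin{equation}\label{crit}
\lim_{T\to T^*}\big(\|\rho\|_{L^\infty(0,T;L^\infty)}+\|u\|_{L^\sigma(0,T;L^q)}\big)=\infty
\qquad\text{whenever}\quad\frac2\sigma+\frac3q\le1,\quad 3<q\le\infty .
\end{equation}
\end{theorem}

The aim of \cite{HX} was to identify what happens in Xin's blowup theorem. For small energy and $b\le b_0$, we can say that only the temperature is responsible.

\begin{corollary}\label{C}
In Theorem \ref{T1}, let $\tilde\rho=\tP=0$ and let $\rho_0\not\equiv0$ have compact support. Then $(\rho,u,P)$ is a strong solution with uniformly bounded density for all time. However, there is $T_1<\infty$ such that $P=R\rho\theta$ does not hold on $\R^3\times[0,T_1]$ with any bounded function $\theta$.
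\end{corollary}

We add some remarks on these statements.

\begin{remark}
Theorem \ref{T1} is the counterpart of \cite{HLX} for \eqref{ns}. The threshold $\ve_0$ does not depend on $\|P_0\|_\infty$, on any derivative of $\rho_0$ or $P_0$, or on a lower bound for $\rho_0$. The condition $\rho_0^\gamma\le MP_0$ says that the initial entropy is bounded below.

For example, let $\tilde\rho,\tP>0$ and let $\phi\ge0$ be any function in $C_c^\infty$. The data $(\tilde\rho,0,\tP+\phi(x/\ell))$ are admissible for small $\ell$. The quantities $\|P_0-\tP\|_\infty$ and $\|\nabla P_0\|_3$ do not depend on $\ell$ and can be arbitrarily large.
\end{remark}

\begin{remark}
The criterion \eqref{crit} is the one known for isentropic and for heat-conducting flows \cite{HLXs,HL1}. It shows in particular that the pressure cannot blow up while $\rho$ and $u$ stay bounded. It also remains meaningful when the temperature is unbounded near vacuum.
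\end{remark}

\begin{remark}
The condition $b\le b_0$ involves only the coefficients. It holds for all viscosities if $\gamma-1\le2b_0/3$, and for every $\gamma$ if $\lambda/\mu$ is large. For $\gamma=2$, the latter regime is opposite to that of \cite{HX}. We have not computed $b_0$. Our method does not reach all coefficients, and in particular it leaves open the monatomic gas with Stokes' relation, for which $b=1$.
\end{remark}

Let us describe the idea of the proof. Take $2\mu+\lambda=1$ and $\tP=0$, and neglect inertia. Then $u=\nabla\Delta^{-1}P$, and \eqref{ns} becomes
\begin{equation}\label{model}
\dot P=-(1+\tfrac23b)P^2+b|S|^2,\qquad S=\text{trace-free part of }\nabla^2\Delta^{-1}P .
\end{equation}
The map $P\mapsto S$ is unbounded on $L^\infty$, a known source of norm inflation in transport equations \cite{EM}. Taking $b$ small does not remove this difficulty, since direct $L^k$ estimates close only for $k\lesssim b^{-1/2}$.

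One can instead follow two particles, as in the modulus of continuity method of Kiselev, Nazarov and Volberg \cite{KNV}. The difference of $\sqrt P$ between them is damped at a rate comparable to $P+b|S|^2/P$. In a $C^\alpha$ estimate, the approach of the particles costs $\alpha|S|$, and the singular integral costs $b|S|/\alpha$. At the best choice $\alpha\sim\sqrt b$, these losses are comparable to the damping, however small $b$ is.

We gain a small factor from a cancellation. Let $r$ be the distance between the particles. Let $S_r$ be the part of $S$ generated at distances larger than $r$, and let
\[
LP(x)\approx\frac1{4\pi}\int_{|\zeta|<r}\frac{P(x+\zeta)-P(x)}{|\zeta|^3}\dd\zeta
\]
be a truncated logarithmic Laplacian \cite{CW}. Differentiating the kernel $|\zeta|^{-3}$ along the flow produces the kernel of $S$. To leading order this gives
\[
|S|^2=|S_r|^2+2\,\ddt LP .
\]
Hence $P-2bLP$ is heated only by $b|S_r|^2$, which is almost the same at the two particles. The correction $2bLP$ has relative size $b/\alpha\sim\sqrt b$. This change of unknown is a normal form in the spirit of \cite{Sh}.

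The remaining estimates use Hoff's effective viscous flux and material derivative \cite{H1}, within the scheme of \cite{HLX,HX}. They are arranged so that no pointwise bound on $P$ is needed.

Section \ref{s2} contains preliminary facts, and Section \ref{s3} the H\"older estimate of the pressure. Theorem \ref{T2} is proved in Section \ref{s4}. Theorem \ref{T1} and Corollary \ref{C} are proved in Section \ref{s5}.

\section{Preliminaries}\label{s2}

We use the local theory of Cho and Kim \cite{CK} in the following form.

\begin{lemma}\label{local}
Under \eqref{data}, the problem \eqref{ns}--\eqref{ic} has a unique strong solution on some interval $[0,T_0]$. The time $T_0$ is bounded below in terms of the coefficients, the far field, and an upper bound for
$\|(\rho_0-\tilde\rho,P_0-\tP)\|_{H^1\cap W^{1,6}}+\|\nabla u_0\|_{H^1}+\|g_0\|_2$.
\end{lemma}

Dividing $\rho,P,\mu,\lambda$ and the far-field constants by $2\mu+\lambda$ preserves \eqref{ns} and $b$. From now on we therefore assume
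\[
2\mu+\lambda=1,\qquad\text{so that}\quad b=2\mu(\gamma-1).
\]
We abbreviate
\[
p=P-\tP,\qquad d=\dv u,\qquad \omega=\curl u,\qquad G=d-p,\qquad \Df=\Df(u).
\]
Thus $G$ is the effective viscous flux. Since $Q=d^2+2\mu(|\Df|^2-d^2)$, the last two equations of \eqref{ns} become
\begin{gather}
\rho\dot u=\nabla G-\mu\curl\omega,\label{mom}\\
p_t+\dv(pu)=(\gamma-1)Gd+b(|\Df|^2-d^2)-\gamma\tP d.\label{peq}
\end{gather}

The next lemma collects standard Calder\'on--Zygmund and Gagliardo--Nirenberg inequalities \cite{Ni}.

\begin{lemma}\label{std}
For $2\le q\le6$, a strong solution satisfies
\begin{gather}
\|\nabla u\|_q\le C_0(\|d\|_q+\|\omega\|_q),\label{cz}\\
\|\nabla G\|_q+\|\nabla\omega\|_q\le C\|\rho\dot u\|_q,\qquad
\|\nabla^2u\|_q\le C(\|\rho\dot u\|_q+\|\nabla P\|_q),\label{ell}
\end{gather}
where $C_0$ is absolute and $C=C(\mu)$. For $v\in D_0^1$, $v\in W^{1,3}$ and $v\in W^{1,6}$ respectively,
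\begin{equation}\label{gn}
\|v\|_6\le C\|\nabla v\|_2,\qquad \|v\|_6^2\le C\|v\|_3\|\nabla v\|_3,\qquad \|v\|_\infty^2\le C\|v\|_6\|\nabla v\|_6 .
\end{equation}
\end{lemma}

Finally we need pointwise information on the velocity generated by the pressure. For $\zeta\ne0$ put
\[
e=\frac\zeta{|\zeta|},\qquad k(\zeta)=\frac1{4\pi|\zeta|^3},\qquad K(\zeta)=\nabla\big(k(\zeta)\zeta\big)=k(\zeta)(I-3e\otimes e).
\]
For $p\in L^2\cap C^{1/2}$ define
\[
U(z)=\int k(z-\eta)(z-\eta)p(\eta)\dd\eta,\qquad
S_s(z)=\int_{|\zeta|>s}K(\zeta)p(z+\zeta)\dd\zeta,\qquad S=\lim_{s\to0}S_s .
\]
Then $U=\nabla\Delta^{-1}p$ and $\nabla U=S+\frac13pI$. The matrices $S_s$ and $S$ are symmetric and trace-free. For a strong solution we write
\begin{equation}\label{w}
u=U+w,\qquad\text{so that}\quad \dv w=G,\quad\curl w=\omega .
\end{equation}

\begin{lemma}\label{SI}
Let $0<\alpha\le\frac12$, and let $\Omega>0$ satisfy
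\[
(s'/s)^\alpha\le\Omega(s')/\Omega(s)\le(s'/s)^{1/2}\qquad\text{for }0<s\le s'.
\]
Suppose that at some point $z$ we have $|p(z+\zeta)-p(z)|\le\Omega(|\zeta|)$ for all $\zeta\ne0$. Then, with an absolute constant $C$ and for all $s>0$,
\begin{align}
|S(z)-S_s(z)|&\le C\Omega(s)/\alpha,\label{SIa}\\
|S_{s'}(z')-S_s(z)|&\le C\Omega(s)&&\text{if }|z'-z|\le s\le s'\le2s,\label{SIb}\\
\big|U(z+\zeta)-U(z)-S_s(z)\zeta-\tfrac13p(z)\zeta\big|&\le Cs\,\Omega(s)&&\text{if }|\zeta|=s.\label{SIc}
\end{align}
Moreover,
\begin{equation}\label{SId}
\int_{|\zeta|<s}K(\zeta):S_{|\zeta|}(z)\,\big(p(z+\zeta)-p(z)\big)\dd\zeta=\frac12\big(|S(z)|^2-|S_s(z)|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The kernel $K$ has mean zero on spheres, so
\[
-\partial_sS_s(z)=\int_{|\zeta|=s}K(\zeta)\big(p(z+\zeta)-p(z)\big)\dd\sigma(\zeta).
\]
Integrating in $s$ gives \eqref{SIa}, because $\int_0^s\Omega(\tau)\tau^{-1}\dd\tau\le\Omega(s)/\alpha$. Contracting with $S_s(z)$ and then integrating gives \eqref{SId}.

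Each of the expressions
\[
S_{s'}(z')-S_s(z),\qquad s^{-1}\big(U(z+\zeta)-U(z)-S_s(z)\zeta\big)
\]
has the form $\int\kappa(\eta)p(\eta)\dd\eta$. By Taylor's formula the kernel satisfies
\[
\int_{B_{4s}(z)}|\kappa|\le C,\qquad|\kappa(\eta)|\le Cs|\eta-z|^{-4}\quad\text{for }|\eta-z|>4s .
\]
To compute $\int\kappa$, replace $p$ by the indicator function of a large ball centered at $z$. Inside the ball $U(\eta)=(\eta-z)/3$, and $S_s(z)=S_{s'}(z')=0$. So $\int\kappa$ equals $0$ in the first case and $\zeta/(3s)$ in the second. In both cases the quantity to be bounded is
\[
\Big|\int\kappa(\eta)\big(p(\eta)-p(z)\big)\dd\eta\Big|\le C\Omega(4s)+Cs\int_{4s}^\infty\frac{\Omega(\tau)}{\tau^2}\dd\tau\le C\Omega(s).\qedhere
\]
\end{proof}

It matters below that \eqref{SIb} and \eqref{SIc} do not contain the factor $1/\alpha$.

\section{H\"older estimate of the pressure}\label{s3}

The following estimate is the core of the paper. It uses only the pressure equation and the decomposition \eqref{w}. Its exponent involves neither $P$ nor $\nabla U$.

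\begin{proposition}\label{key}
There is an absolute constant $b_1\in(0,\frac14]$ such that, if $b\le b_1$ and $\alpha=\sqrt b/2$, every strong solution on $[0,T]$ satisfies
\begin{equation}\label{keyest}
\big[\sqrt{1+P(t)}\big]_\alpha\le8\Big(1+\big[\sqrt{1+P_0}\big]_\alpha\Big)\exp\Big(\bar C\int_0^t\big(1+\|\nabla w\|_{C^\alpha}^2\big)\dd\tau\Big)
\end{equation}
for $0\le t\le T$. The constant $\bar C$ depends only on $b,\gamma,\tP$.
\end{proposition}

\begin{proof}
In this proof, $C$ and the constants in $O(\cdot)$ are absolute. In particular they do not depend on $\alpha$. Note that $b=4\alpha^2$ and $\alpha\le\frac14$.

\smallskip
\emph{Step 1. The equation.}
Put $f=1+P\ge1$, $h=\sqrt f$, $a=1+\frac23b$ and $G_1=G-\tP-1$. Let $W$ be the trace-free part of $\Df(w)$. Then
\[
d=f+G_1,\qquad(\gamma-1)Q=(\gamma-a)d^2+b|S+W|^2 .
\]
The pressure equation therefore reads
\begin{equation}\label{feq}
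\dot f=-af^2+b|S|^2+\cR,\qquad \cR=A_1f+A_2:S+A_3,
\end{equation}
where
\[
A_1=\gamma+(\gamma-2a)G_1,\qquad A_2=2bW,\qquad A_3=\gamma G_1+(\gamma-a)G_1^2+b|W|^2 .
\]
Choose $C_*=C_*(\gamma,\tP)$ so that $g(t)\triangleq C_*(1+\|\nabla w\|_{C^\alpha})$ satisfies
\begin{equation}\label{g}
1+\tP+\|\nabla w\|_\infty+\|G\|_\infty+\|A_1\|_{C^\alpha}+\|A_2\|_{C^\alpha}\le g,\qquad\|A_3\|_{C^\alpha}\le g^2 .
\end{equation}
For a strong solution,
\[
f\in C([0,T];C^{1/2}),\qquad\nabla u,\nabla w\in L^2(0,T;C^{1/2}),\qquad\dot f\in L^1(0,T;C^{1/2}).
\]
Hence $g\in L^2(0,T)$, the flow map $X(t,\cdot)$ of $u$ is bi-Lipschitz, and \eqref{feq} holds along every particle path.

\smallskip
\emph{Step 2. Choice of two particles.}
Define
\[
\Phi(t;x,y)=\frac{f(x,t)-f(y,t)}{h(x,t)\,|x-y|^\alpha},\qquad\Phi^*(t)=\sup_{x\ne y}\Phi(t;x,y).
\]
The function $\Phi^*$ is continuous, and $[h]_\alpha\le\Phi^*\le2[h]_\alpha$. Let
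\[
N(t)=\big(1+\Phi^*(0)\big)\exp\Big(C_1\alpha^{-3}\int_0^tg^2\dd\tau\Big),
\]
where the absolute constant $C_1$ is fixed in Step 5. It suffices to prove that $\Phi^*<4N$ on $[0,T]$.

Suppose not, and let $t_1$ be the first time at which $\Phi^*=4N$. Choose particle paths $x=x(t)$ and $y=y(t)$ such that $\Phi(t)\triangleq\Phi(t;x(t),y(t))$ satisfies $\Phi(t_1)\ge3N(t_1)$. Since $\Phi(0)<N(0)$, there is a last time $t_0<t_1$ with $\Phi(t_0)=N(t_0)$. From now on $t\in[t_0,t_1]$, so that
\begin{equation}\label{near}
N\le\Phi,\qquad[h]_\alpha\le4N .
\end{equation}
We set
\[
r=|x-y|,\qquad m=f(x),\qquad\delta=f(x)-f(y),\qquad\Sigma=|S_r(x)|,
\]
and introduce a damping rate and an error rate,
\[
\Lambda=m+\frac{b\Sigma^2}m,\qquad\cE=\alpha\Lambda+\frac{g^2}{\alpha^3}.
\]
By \eqref{near} and Cauchy's inequality,
\begin{equation}\label{elem}
N\sqrt m\,r^\alpha\le\delta\le m,\qquad
\alpha\Sigma\le\frac\Lambda4,\qquad m+\alpha\Sigma\le2\sqrt{m\Lambda}\le2\Lambda,\qquad\frac{g\sqrt\Lambda}\alpha\le\cE .
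\end{equation}

\smallskip
\emph{Step 3. Bounds near the two particles.}
Let $B=B_{3r}(x)$ and
\[
\Omega(s)=\delta\max\{(s/r)^\alpha,(s/r)^{1/2}\}.
\]
Since $Nr^\alpha\le\sqrt m$, \eqref{near} gives $h\le C\sqrt m$ on $B$. For $z\in B$, $z'\in\R^3$ and $s=|z-z'|$ we obtain
\begin{equation}\label{fosc}
|f(z')-f(z)|\le CNs^\alpha\big(\sqrt m+Ns^\alpha\big)\le C\delta\big((s/r)^\alpha+(s/r)^{2\alpha}\big)\le C\Omega(s).
\end{equation}
Since $f-p$ is constant, Lemma \ref{SI} applies at every point of $B$, with $C\Omega$ in place of $\Omega$. By \eqref{SIa}, \eqref{SIb} and \eqref{elem}, for $z,z'\in B$ and $s=|z-z'|$,
\begin{equation}\label{Sosc}
|S(z)-S(z')|\le\frac{C\Omega(s)}\alpha,\qquad|S(z)|\le\Sigma+\frac{C\delta}\alpha\le\frac{C\sqrt{m\Lambda}}\alpha .
\end{equation}
By \eqref{SIb} we also have
\begin{equation}\label{Sr}
|S_s(z)-S_r(x)|\le C\delta\qquad\text{for }z\in\{x,y\},\quad r\le s\le2r .
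\end{equation}

Next we estimate $\cR$. Because $N\ge1$, \eqref{elem} implies $s^\alpha\le\Omega(s)/\sqrt m$. Using \eqref{g}, \eqref{fosc}, \eqref{Sosc} and $m,g,\Lambda\ge1$, we find for $z,z'\in B$ that
\begin{equation}\label{Rosc}
\begin{aligned}
|\cR(x)|&\le Cg\Big(m+\frac{\sqrt{m\Lambda}}\alpha+g\Big)\le Cm\,\cE,\\
|\cR(z)-\cR(z')|&\le Cgs^\alpha\Big(m+\frac{\sqrt{m\Lambda}}\alpha+g\Big)+\frac{Cg\,\Omega(s)}\alpha\le C\Omega(s)\,\cE .
\end{aligned}
\end{equation}
Together with \eqref{feq} and $b=4\alpha^2$, these bounds give
\begin{equation}\label{fdot}
|\dot f(z)-\dot f(z')|\le C\Omega(s)\Big(m+\frac b{\alpha^2}\sqrt{m\Lambda}+\cE\Big)\le\frac{C\Omega(s)\,\cE}\alpha .
\end{equation}

Finally, let $z\in\{x,y\}$ and
\[
\Theta(\zeta)=\frac{e\cdot\big(u(z+\zeta)-u(z)\big)}{|\zeta|}.
\]
From \eqref{w}, \eqref{SIc} and \eqref{g},
\begin{equation}\label{Theta}
\begin{aligned}
\Theta(\zeta)&=S_{|\zeta|}(z):e\otimes e+\tfrac13p(z)+O\big(\Omega(|\zeta|)+g\big),\\
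d(z+\zeta)&=p(z)+O\big(\Omega(|\zeta|)+g\big).
\end{aligned}
\end{equation}
Here $|p(z)|\le m+g$. The choice $z=x$, $\zeta=y-x$ shows that $r'=\mathrm dr/\mathrm dt$ satisfies
\begin{equation}\label{rdot}
|r'|/r\le\Sigma+C(m+g).
\end{equation}

\smallskip
\emph{Step 4. The normal form.}
Fix a smooth function $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $z\in\{x,y\}$ and a function $v$, write $v^\sharp(\zeta)=v(z+\zeta)-v(z)$ and
\[
Lv(z)=\int\chi\Big(\frac{|\zeta|}r\Big)k(\zeta)\,v^\sharp(\zeta)\dd\zeta .
\]
Only values of $v$ in $B$ enter this integral. Since $\int_0^{2r}\Omega(s)s^{-1}\dd s\le C\delta/\alpha$, \eqref{fosc} and \eqref{fdot} yield
\begin{equation}\label{Lf}
|Lf(z)|\le\frac{C\delta}\alpha,\qquad|L\dot f(z)|\le\frac{C\delta\,\cE}{\alpha^2}.
\end{equation}

We differentiate $Lf(z(t))$ in time. Write $z(t)=X(t,\xi)$ and change variables by $z+\zeta=X(t,\eta)$. The Jacobian has logarithmic time derivative $d(z+\zeta)$, and $|\zeta|$ has logarithmic time derivative $\Theta(\zeta)$. By Step 1, the time derivative of the integrand has bounded support and is dominated by an integrable function of $t$ times $|\eta-\xi|^{-5/2}$. We may therefore differentiate under the integral sign. For almost every $t$,
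\[
\ddt Lf(z)=L\dot f(z)+I_1+I_2,
\]
where
\[
I_1=\int\chi\Big(\frac{|\zeta|}r\Big)k\,\big(d(z+\zeta)-3\Theta\big)f^\sharp\dd\zeta,\qquad
I_2=\int\frac{|\zeta|}r\chi'\Big(\frac{|\zeta|}r\Big)k\,\Big(\Theta-\frac{r'}r\Big)f^\sharp\dd\zeta .
\]
The integrand of $I_2$ is supported in $r\le|\zeta|\le2r$. By \eqref{Sr}, \eqref{Theta} and \eqref{rdot},
\[
|I_2|\le C\delta(\Sigma+m+g).
\]
In $I_1$ the two terms containing $p(z)$ cancel. Since $S_{|\zeta|}(z)$ is trace-free, \eqref{Theta} gives
\[
k\,\big(d(z+\zeta)-3\Theta\big)=K(\zeta):S_{|\zeta|}(z)+k\,O\big(\Omega(|\zeta|)+g\big).
\]
The error term contributes $O(\delta(\delta+g)/\alpha)$ to $I_1$. On $r\le|\zeta|\le2r$, the main term contributes $O(\delta(\Sigma+\delta))$ by \eqref{Sr}. On $|\zeta|<r$, it contributes exactly $\frac12(|S(z)|^2-|S_r(z)|^2)$ by \eqref{SId}.

By \eqref{Sr} again, $|S_r(z)|^2=\Sigma^2+O(\delta(\Sigma+\delta))$. All these errors are $O(\delta\cE/\alpha^2)$, because $\Sigma+(m+g)/\alpha\le C\cE/\alpha^2$. We conclude that
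\[
\ddt Lf(z)=\frac12\big(|S(z)|^2-\Sigma^2\big)+O\Big(\frac{\delta\,\cE}{\alpha^2}\Big).
\]
Now set $F(z)=f(z)-2bLf(z)$. When we subtract $2b$ times the last identity from \eqref{feq}, the term $b|S(z)|^2$ cancels:
\begin{equation}\label{NF}
\ddt F(z)=-af(z)^2+b\Sigma^2+\cR(z)+O(\delta\,\cE),\qquad z\in\{x,y\}.
\end{equation}
The heating term in \eqref{NF} is the same for both particles.

\smallskip
\emph{Step 5. Conclusion.}
By \eqref{Lf}, $|F(z)-f(z)|\le C\alpha\delta$. Therefore
\begin{equation}\label{comp}
F(x)-F(y)=\delta\big(1+O(\alpha)\big),\qquad F(x)=m\big(1+O(\alpha)\big).
\end{equation}
For small $\alpha$ both quantities are positive, and
\[
\Psi\triangleq\frac{F(x)-F(y)}{\sqrt{F(x)}\,r^\alpha}\qquad\text{satisfies}\qquad\frac23\le\frac\Psi\Phi\le\frac32 .
\]
From \eqref{NF} and \eqref{Rosc},
\[
\ddt\big(F(x)-F(y)\big)=-a\big(m+f(y)\big)\delta+O(\delta\,\cE),\qquad
\ddt F(x)=-am^2+b\Sigma^2+O(m\,\cE).
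\]
We divide by the quantities in \eqref{comp}. The factors $1+O(\alpha)$ produce errors $O(\alpha\Lambda)$, which are $O(\cE)$. Using also \eqref{rdot} and \eqref{elem}, we get
\begin{align*}
\ddt\log\big(F(x)-F(y)\big)&\le-am+C\cE,\\
-\frac12\,\ddt\log F(x)&\le\frac a2m-\frac{b\Sigma^2}{2m}+C\cE,\\
-\alpha\,\ddt\log r&\le\frac\Lambda4+C\cE .
\end{align*}
Since $a\ge1$, the sum of these inequalities is
\[
\ddt\log\Psi\le-\frac\Lambda4+C_1\Big(\alpha\Lambda+\frac{g^2}{\alpha^3}\Big)
\]
with an absolute constant $C_1$. This is the constant in the definition of $N$. There is no circularity, because the estimates above use $N$ only through \eqref{near} and $N\ge1$.

Choose $b_1$ so small that also $C_1\alpha\le\frac14$. Then $\Psi/N$ is nonincreasing on $[t_0,t_1]$, and
\[
3\le\frac{\Phi(t_1)}{N(t_1)}\le\frac32\,\frac{\Psi(t_0)}{N(t_0)}\le\frac94\,\frac{\Phi(t_0)}{N(t_0)}=\frac94 .
\]
This contradiction proves \eqref{keyest}.
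\end{proof}

\section{Proof of Theorem \ref{T2}}\label{s4}

In the next two lemmas, $(\rho,u,P)$ is a strong solution with $\rho\le\bar\rho$. The positive constants $c,C$ depend only on $\mu,\gamma,\tP,\bar\rho$ and, in Lemma \ref{L1}, on $q$. The letter $C_0$ denotes absolute constants. We take $b_0\le b_1$ small enough for the two absorptions of $C_0b$ made below. Set
\[
Y=\|G\|_2^2+\mu\|\omega\|_2^2+\|p\|_2^2,\qquad\cD=\|\sqrt\rho\,\dot u\|_2^2+\|\nabla u\|_3^3 .
\]
The quantity $Y$ is comparable to $\|\nabla u\|_2^2+\|p\|_2^2$.

We begin with the first-order estimate.

\begin{lemma}\label{L1}
Let $b\le b_0$ and $3<q\le\infty$. With the exponent read as $2$ when $q=\infty$,
\begin{equation}\label{Y}
Y'+c\,\cD\le C\big(1+\|u\|_q^{2q/(q-3)}\big)Y .
\end{equation}
\end{lemma}

\begin{proof}
Let $G_\pm=\max\{\pm G,0\}$ and
\[
\cG=\int|u|\,\big(|\nabla u|+|G|\big)\big(|\nabla G|+|\nabla\omega|+\rho|\dot u|\big).
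\]
One integration by parts shows that each of the integrals
\begin{equation}\label{good}
\int G^2d,\qquad\int G_+^2d,\qquad\int G\big(|\Df|^2-d^2\big),\qquad\int|\omega|^3,\qquad\int G\dv(pu)
\end{equation}
is at most $C\cG$ in absolute value. For the third we use
\[
|\Df|^2-d^2=\tfrac12\,\omega\cdot\curl u+\dv(u\cdot\nabla u-u\,d).
\]
For the fourth we use $|\omega|^3=|\omega|\,\omega\cdot\curl u$, and for the last $|p|\le|d|+|G|$.

Multiply \eqref{mom} by $u_t$, and use $d_t=G_t+p_t$, \eqref{peq} and \eqref{good}. This gives
\begin{equation}\label{Y1}
\frac12\,\ddt\int\big(G^2+\mu|\omega|^2\big)+\int\rho|\dot u|^2=\int\rho\dot u\cdot(u\cdot\nabla u)-\int Gp_t\le C\cG+CY .
\end{equation}

Next multiply \eqref{peq} by $p=d-G$. We obtain
\begin{equation}\label{Y2}
\frac12\,\ddt\int p^2=-\frac12\int d^2(d-2\gamma G)-\Big(\gamma-\frac12\Big)\int G^2d
+b\int(d-G)\big(|\Df|^2-d^2\big)-\gamma\tP\int p\,d .
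\end{equation}
The first term is controlled by the sign of the pressure. Since $P\ge0$, we have $d\ge G-\tP$. Hence $d\ge|d|-2G_--2\tP$, and
\[
d-2\gamma G\ge|d|-2\gamma G_+-2\tP,\qquad G_+^3\le G_+^2(d+\tP).
\]
By Young's inequality and \eqref{good},
\[
-\frac12\int d^2(d-2\gamma G)\le-\frac38\|d\|_3^3+C\int G_+^3+CY\le-\frac38\|d\|_3^3+C\cG+CY .
\]
By \eqref{cz} and \eqref{good}, the remaining terms of \eqref{Y2} are at most $C_0b\|d\|_3^3+C\cG+CY$. We require $C_0b_0\le\frac18$.

Now add \eqref{Y1}, \eqref{Y2} and the inequality $\|\omega\|_3^3\le C\cG$. Estimating $\cG$ by Cauchy's inequality and \eqref{ell}, we arrive at
\begin{equation}\label{Y3}
Y'+c\,\cD\le CY+C\int|u|^2\big(|\nabla u|^2+G^2\big).
\end{equation}
This proves the lemma for $q=\infty$.

For $q<\infty$, let $\ell>0$ and $v=(|u|-\ell)_+$. By \eqref{gn} and \eqref{ell}, the last integral is at most
\[
C\ell^2Y+2\|v\|_6^2\|\nabla u\|_3^2+2\|v\|_3^2\|G\|_6^2\le C\ell^2Y+C\big(\|v\|_3+\|v\|_3^2\big)\cD .
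\]
We have $\|v\|_3^3\le\ell^{3-q}\|u\|_q^q$. If $\ell$ is a large multiple of $\|u\|_q^{q/(q-3)}$, the term containing $\cD$ is absorbed into the left side of \eqref{Y3}. This gives \eqref{Y}.
\end{proof}

The second lemma is Hoff's estimate for $\dot u$, coupled with an $L^3$ estimate for the pressure.

\begin{lemma}\label{L2}
Let $b\le b_0$. There is $A=A(\mu,\gamma,\tP)\ge1$ such that $Z\triangleq\|\sqrt\rho\,\dot u\|_2^2+A\|p\|_3^3$ satisfies
\begin{gather}
Z'+\mu\|\nabla\dot u\|_2^2\le CY^{1/2}Z^{3/2}+CY,\label{Z}\\
Z\le C(\cD+Y^3).\label{ZD}
\end{gather}
\end{lemma}

\begin{proof}
Write $\mathbb S(v)=2\mu\Df(v)+\lambda(\dv v)I$ and $\mathbb T=\mathbb S(u)-pI$, so that $\rho\dot u=\dv\mathbb T$. Applying $\partial_t+\dv(u\,\cdot)$ to this equation gives
\[
\partial_t(\rho\dot u_i)+\dv(\rho\dot u_i\,u)=\partial_j\big(\dot{\mathbb T}_{ij}+d\,\mathbb T_{ij}-\mathbb T_{ik}\partial_ku_j\big).
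\]
By the pressure equation, the tensor in parentheses differs from $\mathbb S(\dot u)$ by at most
\[
C\big(|\nabla u|^2+|p||\nabla u|+\tP|\nabla u|\big).
\]
We test with $\dot u\in L^2(0,T;D_0^1)$. This is justified by mollifying in time in Lagrangian coordinates, where the weight is the time-independent function $\rho_0$. Since $\mu+\lambda>0$, we obtain with \eqref{cz}
\begin{equation}\label{Z1}
\ddt\int\rho|\dot u|^2+\mu\|\nabla\dot u\|_2^2\le C\big(\|p\|_4^4+\|G\|_4^4+\|\omega\|_4^4+Y\big).
\end{equation}
Here $C$ does not depend on $\bar\rho$.

Multiplying \eqref{peq} by $|p|p$ gives
\[
\frac13\,\ddt\int|p|^3=-\frac23\int|p|^3d+\int|p|p\,\Big((\gamma-1)Gd-\gamma\tP d+b\big(|\Df|^2-d^2\big)\Big).
\]
Insert $d=p+G$ and use $p\ge|p|-2\tP$. The right side is then at most
\[
-\frac23\|p\|_4^4+C_0b\int p^2|\nabla u|^2+C\int\big(|p|^3+|p|^3|G|+p^2G^2+p^2|G|\big).
\]
By Young's inequality and \eqref{cz}, this is at most
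\[
\Big(-\frac12+C_0b\Big)\|p\|_4^4+C\big(\|G\|_4^4+\|\omega\|_4^4+Y\big).
\]
We require $C_0b_0\le\frac16$. Adding a large multiple of this inequality to \eqref{Z1} removes the term $\|p\|_4^4$. By interpolation, \eqref{gn} and \eqref{ell},
\[
\|G\|_4^4+\|\omega\|_4^4\le CY^{1/2}\|\sqrt\rho\,\dot u\|_2^3,
\]
and \eqref{Z} follows. In the same way $\|G\|_3^3\le CY^{3/4}\cD^{3/4}\le C(\cD+Y^3)$. Since $p=d-G$, this gives \eqref{ZD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $T^*<\infty$ and that the limit in \eqref{crit} is finite. In this proof $C$ may depend on the solution, on that limit and on $T^*$, but not on $t<T^*$.

Since $\sigma\ge2q/(q-3)$, Lemma \ref{L1} and Gronwall's inequality show that $Y$ is bounded and that $\cD\in L^1(0,T^*)$. By \eqref{ZD}, $Z\in L^1(0,T^*)$. The coefficient $Y^{1/2}Z^{1/2}$ of $Z$ in \eqref{Z} is thus integrable, and
\begin{equation}\label{low}
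\sup_{t<T^*}\big(Y+\|\sqrt\rho\,\dot u\|_2^2\big)+\int_0^{T^*}\|\nabla\dot u\|_2^2\dd t\le C .
\end{equation}
By \eqref{w}, Morrey's inequality and \eqref{ell},
\[
\|\nabla w\|_{C^\alpha}\le C\big(\|\nabla w\|_2+\|\nabla^2w\|_6\big)\le C\big(Y^{1/2}+\|\nabla\dot u\|_2\big)\in L^2(0,T^*).
\]
Proposition \ref{key} now shows that $[\sqrt{1+P}]_\alpha\le C$ on $[0,T^*)$. The averages of $\sqrt{1+P}$ over unit balls are bounded, because $\|p\|_2\le C$. Hence $\|P\|_{C^\alpha}\le C$.

By \eqref{SIa} and the bound $|S_1|\le C\|p\|_2$, we get $\|\nabla U\|_\infty\le C$. Therefore
\begin{equation}\label{lip}
\sup_{t<T^*}\|P\|_\infty+\int_0^{T^*}\|\nabla u\|_\infty^2\dd t\le C .
\end{equation}

Let $j\in\{2,6\}$ and $y_j=\|\nabla\rho\|_j+\|\nabla P\|_j$. Differentiating the first and third equations of \eqref{ns} in space and using \eqref{ell}, we find
\[
y_j'\le C\big(1+\|\nabla u\|_\infty\big)\big(y_j+\|\nabla^2u\|_j\big)\le C\big(1+\|\nabla u\|_\infty\big)\big(y_j+\|\rho\dot u\|_j\big).
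\]
By \eqref{low}, $\|\rho\dot u\|_j\in L^2(0,T^*)$. Together with \eqref{lip}, this shows that $y_2$ and $y_6$ are bounded. Then $\|\nabla^2u\|_2\le C$ by \eqref{ell}. The mass equation gives
\[
\ddt\|\rho-\tilde\rho\|_2\le C\|d\|_\infty\|\rho-\tilde\rho\|_2+C\|d\|_2,
\]
so $\|\rho-\tilde\rho\|_2$ is bounded as well.

Thus for almost every $t<T^*$, the triple $(\rho,u,P)(t)$ satisfies \eqref{data} with $g_0=-\sqrt\rho\,\dot u(t)$. The norms in Lemma \ref{local} are bounded independently of $t$. Restarting at such a time close to $T^*$ extends the solution beyond $T^*$, which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s5}

The normalization $2\mu+\lambda=1$ changes only the values of $M$ and $\ve_0$, so we keep it. Let $(\rho,u,P)$ be the strong solution on its maximal interval $[0,T^*)$. We first prove the energy inequality.

\begin{lemma}\label{L3}
If $E_0<\infty$, then $\int\big(\frac12\rho|u|^2+H(P)\big)\le E_0$ for all $t<T^*$.
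\end{lemma}

\begin{proof}
Integrating $\dot u$ along particle paths shows that $\sqrt\rho\,u\in L^2$ for $t<T^*$. Testing the momentum equation with $u$ gives
\begin{equation}\label{kin}
\ddt\int\frac12\rho|u|^2=\int\rho\dot u\cdot u=\int p\,d-\int Q .
\end{equation}
For $0<\eta<1$, let $H_\eta(P)$ be defined like $H(P)$, with $(P+\eta,\tP+\eta)$ in place of $(P,\tP)$. Then
\[
(\gamma-1)H_\eta'=1-\Big(\frac{\tP+\eta}{P+\eta}\Big)^{1-1/\gamma}\le1,\qquad\gamma(P+\eta)H_\eta'-H_\eta=p .
\]
The pressure equation and $Q\ge0$ yield
\[
\ddt\int H_\eta(P)\le-\int p\,d+\int Q+\gamma\eta\int H_\eta'(P)\,d .
\]
Add \eqref{kin}, integrate in time and let $\eta\to0$. We have $\eta|H_\eta'|\le C|p|$ and $\eta H_\eta'\to0$ pointwise, so the last term disappears. At $t=0$, the function $H_\eta(P_0)$ is dominated by $C(P_0-\tP)^2$ if $\tP>0$, and by $H(P_0)$ if $\tP=0$. Dominated convergence and Fatou's lemma finish the proof.
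\end{proof}

Set
\[
\rho_1=\max\big\{M,\ (M(\tP+1))^{1/\gamma}\big\}.
\]
Assume \eqref{small}, let $\ve>0$ satisfy $E_0\le\ve\le\ve_0\le1$, and suppose that for some $T<T^*$
\begin{equation}\label{boot}
\rho\le2\rho_1\quad\text{on }\R^3\times[0,T].
\end{equation}
In the next two lemmas, $c,C$ and $\ve_0$ depend only on $\mu,\gamma,\tP,M$.

\begin{lemma}\label{L4}
If $\ve_0$ is small, then on $[0,T]$
\begin{equation}\label{Ysmall}
Y\le C,\qquad Y\le C\ve(1+t^{-1}),\qquad Y'+c(\cD+Y^2)\le C\ve .
\end{equation}
\end{lemma}

\begin{proof}
Since $H(P)\ge c\min\{|p|,p^2\}$, Lemma \ref{L3} gives
\[
\|p\|_2^2\le\int_{|p|\le1}p^2+\Big(\int_{|p|>1}|p|\Big)^{1/2}\|p\|_3^{3/2}\le C\ve+C\ve^{1/2}Z^{1/2}.
\]
By \eqref{kin} and $\int Q\ge\mu\|\nabla u\|_2^2$, we also have $\|\nabla u\|_2^2\le C\|p\|_2^2+C\ve^{1/2}Z^{1/2}$. With \eqref{ZD} we obtain
\[
Y^2\le C\ve\,(\ve+\cD+Y^3).
\]
Lemma \ref{L1} with $q=6$ gives $Y'+c\,\cD\le C(Y+Y^3)$. Combining the two inequalities,
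\[
Y'+c\,\cD+\frac c\ve Y^2\le C(\ve+Y+Y^3).
\]
Choose $M_1\ge1$, depending only on $M$, with $Y(0)\le M_1$. As long as $Y\le2M_1$, and provided $\ve_0$ is small, the terms $CY$ and $CY^3$ can be absorbed. With new constants,
\begin{equation}\label{ode}
Y'+c\,\cD+\frac c\ve Y^2\le C\ve .
\end{equation}
Thus $Y$ decreases whenever it exceeds $Y_\infty\triangleq\ve\sqrt{C/c}$. For small $\ve_0$ we have $Y_\infty\le M_1$. Hence $Y\le M_1$, and \eqref{ode} holds on all of $[0,T]$. Comparison with the supersolution $Y_\infty+\ve/(ct)$ gives the second bound in \eqref{Ysmall}.
\end{proof}

\begin{lemma}\label{L5}
If $\ve_0$ is small, then
\begin{equation}\label{Gint}
\int_{t_1}^{t_2}\|G\|_\infty\dd t\le\frac12+(t_2-t_1)\qquad\text{for }0\le t_1\le t_2\le T .
\end{equation}
\end{lemma}

\begin{proof}
Let $J=[t_0,t_0+\tau]\subset[0,T]$ with $\tau\le1$. By \eqref{ZD} and \eqref{Ysmall},
\[
\int_JZ\dd t\le C\big(Y(t_0)+\ve\big)\le C .
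\]
Multiplying \eqref{Z} by $t-t_0$ gives
\[
\big((t-t_0)Z\big)'+\mu(t-t_0)\|\nabla\dot u\|_2^2\le C(1+Z)(t-t_0)Z+Z+C .
\]
Gronwall's inequality then shows that $\int_J(t-t_0)\|\nabla\dot u\|_2^2\dd t\le C$.

By \eqref{gn} and \eqref{ell}, $\|G\|_\infty\le CZ^{1/4}\|\nabla\dot u\|_2^{1/2}$. H\"older's inequality yields
\begin{align*}
\int_J\|G\|_\infty\dd t
&\le C\Big(\int_JZ\dd t\Big)^{1/4}\Big(\int_J(t-t_0)\|\nabla\dot u\|_2^2\dd t\Big)^{1/4}\Big(\int_J\frac{\dd t}{\sqrt{t-t_0}}\Big)^{1/2}\\
&\le C\big(Y(t_0)+\ve\big)^{1/4}\tau^{1/4}.
\end{align*}
If $J\subset[0,\sqrt\ve]$, the right side is at most $C\ve^{1/8}$ because $\tau\le\sqrt\ve$. If $t_0\ge\sqrt\ve$, the same bound holds because $Y(t_0)\le C\sqrt\ve$. Splitting $[t_1,t_2]$ into such intervals gives the bound $C\ve^{1/8}(2+t_2-t_1)$, and \eqref{Gint} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Along a particle path,
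\[
\rho=\rho_0\exp\Big(-\int_0^td\dd\tau\Big),\qquad P\ge P_0\exp\Big(-\gamma\int_0^td\dd\tau\Big),
\]
where the inequality uses $Q\ge0$. Hence $\rho^\gamma\le MP$ for all $t<T^*$. In particular, $P\ge\tP+1$ wherever $\rho\ge\rho_1$.

Assume \eqref{boot}, and suppose that $\rho>\rho_1$ on some particle path at a time $t_2\le T$. Let $t_1<t_2$ be the last time at which $\rho=\rho_1$ on this path. On $[t_1,t_2]$,
\[
\ddt\log\rho=\tP-P-G\le-1+\|G\|_\infty .
\]
By \eqref{Gint}, $\rho\le\sqrt e\,\rho_1<2\rho_1$ at time $t_2$. This strictly improves \eqref{boot}. Since $\rho\in C([0,T^*);L^\infty)$, it follows that \eqref{boot} holds for every $T<T^*$.

By Lemma \ref{L4}, $\|u\|_6\le CY^{1/2}$ is bounded on $[0,T^*)$. Theorem \ref{T2} with $(\sigma,q)=(4,6)$ then gives $T^*=\infty$. Letting $\ve$ decrease to $E_0$ in \eqref{Ysmall} proves \eqref{bounds}. Uniqueness is part of Lemma \ref{local}.
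\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The first assertion is Theorem \ref{T1}. The second follows from the virial argument of Xin \cite{X}, which we recall.

Let $\operatorname{supp}\rho_0\subset B_\ell(0)$, and suppose that $P=R\rho\theta$ with $\theta$ bounded on $\R^3\times[0,T]$. Then $\rho=P=0$ on $V_t=X(t,\{|x|>\ell\})$. By the pressure equation, $Q=0$ on $V_t$ for almost every $t$, so the trace-free part of $\Df(u)$ vanishes there. The set $V_t$ is open and connected, and its complement is bounded. On it, $u$ is a conformal Killing field, hence a polynomial. Since $u\in L^6$, this polynomial is zero. Thus $V_t=V_0$, and the solution is supported in $\overline{B_\ell(0)}$.

The energy is then conserved, and $E_0>0$ because $MP_0\ge\rho_0^\gamma\not\equiv0$. The moment $I(t)=\int\rho|x|^2$ satisfies
\[
0\le I\le\ell^2\int\rho_0,\qquad I''=2\int\rho|u|^2+6\int P\ge\min\{4,6(\gamma-1)\}E_0 .
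\]
These inequalities bound $T$ in terms of the data. Any larger number serves as $T_1$.
\end{proof}

\end{document}
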